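\documentclass[11pt, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\RMC}{\mathcal{RMC}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bOh}{\mathbf{0}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\textnormal{gen}}
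\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\graph}{graph}

\title{Generic low-entropy mean curvature flow by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodosh--Choi--Mantoulidis--Schulze that a closed hypersurface of low entropy has small perturbations whose mean curvature flows have only spherical and cylindrical singularities. In fact, any family of pairwise disjoint low-entropy hypersurfaces has at most countably many members for which this fails.

The proof consists of a pigeonhole argument and one blow-up. It uses no density drop, no rigidity or stability theorem for cylindrical singularities, and no mean convex neighborhoods. The restriction to entropy at most $\lambda(\SS^{n-2})$ in the original theorem is relaxed to entropy at most $2$.
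\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces $M(t)\subset\RR^{n+1}$ move by mean curvature when their normal velocity equals their mean curvature vector:
\[
\left(\tfrac{\partial}{\partial t}\bx\right)^\perp=\bH_{M(t)}(\bx).
\]
A closed hypersurface always develops singularities under this evolution, and the possible singularity models are too numerous to classify. Huisken conjectured that only the round spheres and cylinders occur for generic initial data \cite[\#8]{Ilm03}. Chodosh, Choi, Mantoulidis and Schulze \cite{CCMS-low} confirmed this under a bound on the entropy $\lambda$. In low dimensions their result reads as follows.

\begin{theorem}[Low-entropy generic flow, informal]\label{theo:informal}
Let $M$ be a closed embedded hypersurface, either in $\RR^3$ with $\lambda(M)\le 2$ or in $\RR^4$ with $\lambda(M)\le\lambda(\SS^1\times\RR^2)$. After an arbitrarily small $C^\infty$ perturbation of $M$, every singularity of its flow is a sphere or a cylinder of multiplicity one.
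\end{theorem}

The purpose of this note is to give a simpler proof of their general theorem, in every dimension (Theorem \ref{theo:main} below).

\subsection{Previous work on generic mean curvature flow}
Colding--Minicozzi \cite{CM12} introduced the entropy and showed that every smooth non-flat shrinker other than a sphere or cylinder is unstable for it. In $\RR^3$, Huisken's conjecture follows from the study of one-sided ancient flows in \cite{CCMS-gen,CCS} together with the multiplicity-one theorem of Bamler--Kleiner \cite{BK}.

The proof in \cite{CCMS-low} places $M$ in a foliation. It shows that the largest density of a non-generic singularity drops by a uniform $\delta>0$ on passing to nearby leaves, and then iterates. The uniformity of $\delta$ rests on compactness of low-entropy shrinkers and on the rigidity of cylinders \cite{CIM}. Passing to nearby leaves requires the stability of neck singularities \cite{SS}. That stability, and the non-fattening of the perturbed flow, are drawn from the theory of mean convex neighborhoods \cite{CHH,CHHW}.

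The most economical form of the density drop method that we know is in \cite{CCMS-rev}, which treats $\RR^3$ without an entropy bound. There the iteration is replaced by a proof that the first non-generic singular points of the leaves form a finite set. The uniform drop and the stability of generic singularities are still used. In another direction, Chodosh--Mantoulidis--Schulze \cite{CMS} combine density drop with covering and separation estimates to handle singular shrinkers, which are excluded by the hypotheses here.

\subsubsection{Relationship between this note and earlier proofs}
We show only that the non-generic leaves are \emph{countable}, and this needs no uniform estimate. Suppose that uncountably many disjoint flows each have a non-generic singular point. Each flow is nearly self-similar about its own point below some scale. Uncountably many flows must share that scale, so two of the points are far closer to each other than the scale. Zooming in until these two points are a unit distance apart, we see in the limit two self-similar flows with different centers that do not cross. The maximum principle then forces the shrinker to be a sphere or to split off a line.

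One of the two points can be held fixed in this limit, so its shrinker is an actual tangent flow at a non-generic point. We therefore never need to know that being non-generic is a closed condition, either for shrinkers or for singular points. Nor do we compare densities at different points, or take limits of the unrescaled flows. This is why none of \cite{CIM,SS,CHH,CHHW} is used.

Several ingredients are due to \cite{CCMS-low}: the use of disjoint flows, the blow-up at the distance between two singular points, the initial reduction of entropy, and the geometric mechanism of Proposition \ref{prop:two-centers} (cf.\ \cite[Proposition 2.2]{CCMS-low}). Lemma \ref{lemm:smooth} is \cite[Lemma 2.1]{CCMS-low}, which adapts Bernstein--Wang \cite{BW18}. We include proofs of all of these. The counting follows the pattern by which the lowest stratum of a single solution is shown to be countable in the Almgren--White stratification \cite{Whi97}; Figalli--Ros-Oton--Serra \cite{FRS} use related accumulation arguments for monotone families in the obstacle problem. That all but countably many leaves are non-fattening is classical \cite{ES,Ilm94}. Our contribution is the observation that counting can replace the whole density drop argument.

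\subsection{Entropy}
We identify a hypersurface $M$ with the measure $\cH^n\lfloor M$, and a varifold with its weight measure. The Gaussian area and the entropy \cite{CM12} are
\[
F(M):=(4\pi)^{-n/2}\int_M e^{-|\bx|^2/4},\qquad
\lambda(M):=\sup_{\by\in\RR^{n+1},\ r>0}F\big(r^{-1}(M-\by)\big).
\]
Entropy is unchanged by similarities and by taking products with $\RR$. It is lower semicontinuous under weak convergence, and it bounds the area ratios $R^{-n}\cH^n(M\cap B_R(\by))$. By Stone \cite{Sto},
\[
2>\lambda(\SS^1)>\lambda(\SS^2)>\dots>1,
\]
and one sets $\lambda(\SS^0):=2$.

\subsection{Main results}
We keep the notation of \cite{CCMS-low}. A \emph{shrinker} is a nonempty smooth properly embedded hypersurface $\Sigma\subset\RR^{n+1}$ without boundary, of finite entropy, with $\bH+\frac12\bx^\perp=\bOh$. Write $\cS_n$ for the set of shrinkers, $\cS_n^*$ for those that are not hyperplanes, and
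\[
\cS_n^\gen:=\big\{O(\SS^j(\sqrt{2j})\times\RR^{n-j}):1\le j\le n,\ O\in O(n+1)\big\}.
\]
Write $\RMC_k^*$ for the set of non-flat minimal hypercones in $\RR^{k+1}$ that are smooth and properly embedded away from the origin. Appending $(\Lambda)$ to any of these sets restricts it to elements of entropy less than $\Lambda$. The two hypotheses are
\begin{gather}
\RMC_k^*(\Lambda)=\emptyset\quad\text{for }3\le k\le n,\tag{$\dagger_{n,\Lambda}$}\\
\cS_{n-1}^*(\Lambda)\subset\cS_{n-1}^\gen.\tag{$\dagger\dagger_{n,\Lambda}$}
\end{gather}

\begin{definition}
A \emph{flow} is a cyclic unit-regular integral $n$-dimensional Brakke flow in $\RR^{n+1}$. For a closed embedded hypersurface $M$, let $\fF(M)$ be the set of flows $\cM$ on $[0,\infty)$ with $\cM(0)=\cH^n\lfloor M$. The set $\sing\cM$ consists of the points of $\supp\cM\cap\{t>0\}$ near which $\cM$ is not a smooth flow of multiplicity one. Such a point belongs to $\sing_\gen\cM$ if some tangent flow there equals $\sqrt{-t}\,\Sigma$ for $t<0$, with multiplicity one and $\Sigma\in\cS_n^\gen$. The other singular points are \emph{non-generic}.
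\end{definition}

\begin{theorem}\label{theo:main}
Let $n\ge2$ and $\Lambda\in(\lambda(\SS^n),2]$ satisfy $(\dagger_{n,\Lambda})$ and $(\dagger\dagger_{n,\Lambda})$. Every closed embedded $M^n\subset\RR^{n+1}$ with $\lambda(M)\le\Lambda$ admits arbitrarily $C^\infty$-small normal graphs $M'$ such that
\begin{enumerate}
\item $\lambda(M')<\Lambda$,
\item $\sing\cM'=\sing_\gen\cM'$ for every $\cM'\in\fF(M')$, and
\item the level set flow of $M'$ does not fatten.
\end{enumerate}
\end{theorem}

The main theorem of \cite{CCMS-low} is the case $\Lambda\le\lambda(\SS^{n-2})$. There (3) is deduced from (1) and (2), whereas here it is arranged by the choice of $M'$. The precise form of Theorem \ref{theo:informal} follows as in \cite{CCMS-low}.

\begin{corollary}
The conclusions of Theorem \ref{theo:main} hold for $(n,\Lambda)=(2,2)$ and for $(n,\Lambda)=(3,\lambda(\SS^1))$.
\end{corollary}
\begin{proof}
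For $n=2$ the first hypothesis is empty, and the only non-flat shrinker in $\RR^2$ is the round circle \cite{AL}. For $n=3$, the link of a cone in $\RMC_3^*$ has area at least $2\pi^2$ \cite{MN}, so the cone has entropy at least $\pi/2>\sqrt{2\pi/e}=\lambda(\SS^1)$. Moreover, the round sphere is the only element of $\cS_2^*(\lambda(\SS^1))$ \cite{BW17}.
\end{proof}

\subsection{Organization}
Section \ref{sec:centers} concerns self-similar flows: how they arise as limits, and when two of them can avoid crossing. Section \ref{sec:proof} contains the counting argument and the proof of Theorem \ref{theo:main}. The standard results that we quote are stated in Appendices \ref{app:flows} and \ref{app:shrinkers} as \ref{A:compact}--\ref{A:avoid} and \ref{B:frankel}--\ref{B:entropy}.

\section{Self-similar flows with distinct centers}\label{sec:centers}

\begin{lemma}\label{lemm:smooth}
Let $\Lambda\le2$ satisfy $(\dagger_{n,\Lambda})$. A nonzero cyclic integral $n$-varifold $V$ in $\RR^{n+1}$ with $\bH=-\frac12\bx^\perp$ and $\lambda(V)<\Lambda$ is an element of $\cS_n(\Lambda)$ with multiplicity one.
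\end{lemma}
\begin{proof}
This is Federer's dimension reduction (see \cite{Sim}). The iterated tangent cones of $V$ are stationary integral cones of entropy less than $\Lambda$, and they are cyclic by \cite[Theorem 3.3]{Whi09}. By Allard's theorem \cite{All}, it suffices to show that each is a multiplicity-one hyperplane.

If not, choose a counterexample of the form $\cC^k\times\RR^{n-k}$, up to rotation, with $k$ as small as possible. Its tangent cones at points outside $\{\bOh\}\times\RR^{n-k}$ split off a further line, so they are multiplicity-one hyperplanes. Hence $\cC\subset\RR^{k+1}$ is smooth with multiplicity one away from $\bOh$, and $\lambda(\cC)<\Lambda\le2$.

If $k=0$, the counterexample is a hyperplane of integer multiplicity less than $2$. If $k=1$, then $\cC$ consists of fewer than four rays. Their number is even because the cone is cyclic, so $\cC$ is a line by stationarity. If $k=2$, the link of $\cC$ is a disjoint union of great circles, hence a single one. If $k\ge3$, then $\cC$ is flat by $(\dagger_{n,\Lambda})$. Each case is a contradiction.
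\end{proof}

For a flow $\cM$ and a point $X=(\bx,t)$, the Gaussian density ratio and the density are
\[
\Theta_\cM(X,r):=F\big(r^{-1}(\cM(t-r^2)-\bx)\big),\qquad
\Theta_\cM(X):=\lim_{r\to0}\Theta_\cM(X,r).
\]
We write $0=(\bOh,0)$ for the space-time origin and $\lambda(\cM):=\sup_t\lambda(\cM(t))$.

\begin{lemma}\label{lemm:limit}
Let $\Lambda\le2$ satisfy $(\dagger_{n,\Lambda})$ and let $R_k\to\infty$. Suppose that $\cN_k$ are flows defined for $t\ge-R_k^2$, with $0\in\supp\cN_k$, $\sup_k\lambda(\cN_k)<\Lambda$, and
\[
\Theta_{\cN_k}(0,R_k)-\Theta_{\cN_k}(0)\to0.
\]
Then a subsequence converges to $t\mapsto\sqrt{-t}\,\Sigma$ for some $\Sigma\in\cS_n(\Lambda)$, smoothly and with multiplicity one on compact subsets of $\{t<0\}$.
\end{lemma}
\begin{proof}
By \ref{A:compact} and \ref{A:mono} we may assume that $\cN_k\rightharpoonup\cN$ and $\Theta_{\cN_k}(0)\to\theta\ge1$. Monotonicity gives $\Theta_{\cN_k}(0,r)\to\theta$ for every $r>0$. The area ratios are uniformly bounded, so Gaussian integrals pass to the limit and $\Theta_\cN(0,r)=\theta$ for every $r>0$. By \ref{A:mono}, $\cN(t)=\sqrt{-t}\,V$ for $t<0$, where $V$ satisfies the hypotheses of Lemma \ref{lemm:smooth}. So $\cN$ is smooth with multiplicity one for $t<0$, and the convergence is smooth by \ref{A:compact}.
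\end{proof}

We say that two smooth hypersurfaces \emph{cross} if they meet transversally at some point. A zero of a function $w$ is \emph{nondegenerate} if $\nabla w\ne0$ there. Both crossings and nondegenerate zeros persist under perturbations that are locally small in $C^1$. We use the maximum principle in the following form.

\begin{lemma}\label{lemm:hopf}
Let $w$ solve a homogeneous linear elliptic equation of second order, with smooth coefficients, on a connected manifold. If $w$ has no nondegenerate zero, then $w$ vanishes either everywhere or nowhere.
\end{lemma}
\begin{proof}
Otherwise there is a coordinate ball on which $w\ne0$ and whose boundary contains a zero of $w$. This zero is nondegenerate by Hopf's boundary point lemma \cite[Lemma 3.4]{GT}. No sign condition on the zeroth-order coefficient is needed, since $w$ vanishes at the point.
\end{proof}

The next proposition is the geometric input. The idea is to go far back in time, where a change of center becomes an infinitesimal translation or dilation.

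\begin{proposition}\label{prop:two-centers}
Let $\Sigma\in\cS_n^*$, $\Sigma'\in\cS_n$ and $(\bx_0,t_0)\ne(\bOh,0)$. Suppose that
\begin{equation}\label{eq:no-cross}
\sqrt{-t}\,\Sigma\quad\text{and}\quad\sqrt{t_0-t}\,\Sigma'+\bx_0\quad\text{do not cross, for all }t<\min\{0,t_0\}.
\end{equation}
Then either $\Sigma\in\cS_n^\gen$, or $\Sigma$ is a rotation of $\hat\Sigma\times\RR$ for some $\hat\Sigma\in\cS_{n-1}^*$.
\end{proposition}
\begin{proof}
Take $t=-\eps^{-2}$ in \eqref{eq:no-cross} and dilate by $\eps$. For all small $\eps>0$,
\begin{equation}\label{eq:no-cross-eps}
\Sigma\quad\text{and}\quad\sqrt{1+\eps^2t_0}\,\Sigma'+\eps\bx_0\quad\text{do not cross.}
\end{equation}

We first show that $\Sigma'=\Sigma$. Letting $\eps\to0$ shows that $\Sigma$ and $\Sigma'$ do not cross. Near a common point they are therefore graphs, over a disk in their common tangent plane, of two solutions of the same quasilinear elliptic equation. The difference of the solutions satisfies a linear elliptic equation, has a zero, and has no nondegenerate zero. It vanishes identically by Lemma \ref{lemm:hopf}. Thus $\Sigma\cap\Sigma'$ is open and closed in both shrinkers. By the Frankel property \ref{B:frankel}, the shrinkers are connected and they intersect, so they coincide.

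Next, let $\nu$ be a unit normal to $\Sigma$ and set
\[
\begin{aligned}
\phi_\eps(\bx)&:=\sqrt{1+\eps^2t_0}\,\bx+\eps\bx_0, & w&:=\bx_0\cdot\nu, &&\text{if }\bx_0\ne\bOh,\\
\phi_\eps(\bx)&:=\sqrt{1+\eps t_0}\,\bx, & w&:=\tfrac12t_0\,\bx\cdot\nu, &&\text{if }\bx_0=\bOh.
\end{aligned}
\]
By \eqref{eq:no-cross-eps}, $\phi_\eps(\Sigma)$ does not cross $\Sigma$ for small $\eps>0$. If $d$ is the signed distance to $\Sigma$, with $\nabla d=\nu$ on $\Sigma$, then $\eps^{-1}d\circ\phi_\eps\to w$ in $C^1_{\text{loc}}(\Sigma)$. A nondegenerate zero of $w$ would give one of $d\circ\phi_\eps|_\Sigma$, that is, a crossing of $\phi_\eps(\Sigma)$ and $\Sigma$. So $w$ has no nondegenerate zero. Since $w$ solves a linear elliptic equation by \ref{B:jacobi}, it vanishes everywhere or nowhere. There are three cases.

If $\bx_0=\bOh$, then $t_0\ne0$ and $w$ is a nonzero constant times the mean curvature. So the mean curvature does not change sign, and $\Sigma\in\cS_n^\gen$ by \ref{B:meanconvex}.

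If $\bx_0\ne\bOh$ and $w\equiv0$, then $\bx_0$ is everywhere tangent to $\Sigma$. So $\Sigma$ splits off the line $\RR\bx_0$, and the other factor is a non-flat shrinker.

Finally, suppose that $\bx_0\ne\bOh$ and $w$ has no zeros, say $w>0$. By \ref{B:jacobi}, $\cL\log w=-|A|^2-|\nabla\log w|^2$. Put $\rho=e^{-|\bx|^2/4}$. For $\zeta\in C_c^\infty(\Sigma)$, integration by parts gives
\[
\int_\Sigma\zeta^2|A|^2\rho
=\int_\Sigma\big(2\zeta\,\nabla\zeta\cdot\nabla\log w-\zeta^2|\nabla\log w|^2\big)\rho
\le\int_\Sigma|\nabla\zeta|^2\rho.
\]
Take $0\le\zeta\le1$ with $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le1$, and let $R\to\infty$. As $F(\Sigma)<\infty$, we obtain $A\equiv0$, contrary to $\Sigma\in\cS_n^*$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Fix $n$ and $\Lambda$ as in the theorem. The main step is the following.

\begin{proposition}\label{prop:countable}
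Let $\{M_s\}_{s\in S}$ be pairwise disjoint closed embedded hypersurfaces with $\lambda(M_s)<\Lambda$. There are at most countably many $s\in S$ for which some flow in $\fF(M_s)$ has a non-generic singular point.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo:main}, assuming Proposition \ref{prop:countable}]
Let $\cU$ be a small open neighborhood of $0$ in $C^\infty(M)$. We first find $u\in\cU$ with $\lambda(\graph_Mu)<\Lambda$. For small $\tau>0$, the smooth flow $M(\tau)$ of $M$ is the graph of an element of $\cU$, so we may assume that $\lambda(M(\tau))=\Lambda$ for one such $\tau$. By \ref{B:entropy}, this entropy is attained at some center and scale. Since $\lambda(M)\le\Lambda$, equality holds on $[0,\tau]$ in the corresponding monotonicity formula. Hence $M$ is a translate of a dilate of a closed shrinker. It is not a round sphere, as $\lambda(M)=\Lambda>\lambda(\SS^n)$. So \ref{B:entropy} provides $u$.

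For small $|s|$ we have $u+s\in\cU$, and the hypersurfaces $M_s:=\graph_M(u+s)$ are pairwise disjoint. Also $M_s=f_s(M_0)$ with $f_s=\operatorname{id}+sW$, for a fixed compactly supported smooth vector field $W$ on $\RR^{n+1}$. The map $f_s$ is bi-Lipschitz with constant $L_s\to1$ as $s\to0$. Changing variables,
\[
F\big(r^{-1}(M_s-f_s(\by))\big)\le L_s^{2n}\,F\big((L_sr)^{-1}(M_0-\by)\big)\le L_s^{2n}\lambda(M_0)
\]
for all $\by$ and $r$. Hence (1) holds for $M_s$ whenever $s$ lies in a small interval $S$ about $0$.

By Proposition \ref{prop:countable}, (2) holds for all but countably many $s\in S$. By \ref{A:avoid}, the space-time tracks of the level set flows of the $M_s$ are disjoint closed sets, so only countably many have positive Lebesgue measure. Thus (3) also holds for all but countably many $s\in S$. Take $M'=M_s$ for any remaining $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:countable}]
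Suppose that there are uncountably many such $s$. For some $\Lambda'<\Lambda$, uncountably many of them have $\lambda(M_s)\le\Lambda'$. For each of these choose one flow in $\fF(M_s)$ and one non-generic singular point of it. The flows have disjoint supports by \ref{A:avoid}, so the chosen points form an uncountable set $Z\subset\RR^{n+1}\times(0,\infty)$. Let $\cM_Y$ denote the flow chosen with $Y\in Z$. By \ref{A:mono}, $\lambda(\cM_Y)\le\Lambda'$.

For positive integers $k$ and $m$, set
\[
Z_{k,m}:=\Big\{Y=(\by,t)\in Z:\ t\ge m^{-2},\ \ \Theta_{\cM_Y}\big(Y,\tfrac1m\big)-\Theta_{\cM_Y}(Y)\le\tfrac1k\Big\}.
\]
By the definition of density, $Z=\bigcup_mZ_{k,m}$ for each $k$. A subset of $\RR^{n+2}$ has at most countably many isolated points, and there are countably many pairs $(k,m)$. So \emph{we may fix $X\in Z$ that is not an isolated point of any $Z_{k,m}$.}

Write $|(\bx,t)|:=(|\bx|^2+|t|)^{1/2}$. For each $k$, choose $m_k$ with $X\in Z_{k,m_k}$, and then choose $X_k\in Z_{k,m_k}$ with
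\[
0<r_k:=|X_k-X|\le\frac1{km_k}.
\]
Let $\cD_k(\bx,t):=(r_k^{-1}\bx,r_k^{-2}t)$, and rescale each of the two flows about its own point:
\[
\cN_k:=\cD_k(\cM_X-X),\qquad\cN_k':=\cD_k(\cM_{X_k}-X_k).
\]
Since $X,X_k\in Z_{k,m_k}$, both sequences satisfy the hypotheses of Lemma \ref{lemm:limit} with $R_k=(m_kr_k)^{-1}\ge k$. Along a subsequence they converge smoothly in $\{t<0\}$ to $\sqrt{-t}\,\Sigma$ and $\sqrt{-t}\,\Sigma'$, where $\Sigma,\Sigma'\in\cS_n(\Lambda)$. We may also assume that $\cD_k(X_k-X)\to(\bx_0,t_0)$, and then $|(\bx_0,t_0)|=1$.

The first limit is a tangent flow of $\cM_X$ at $X$. Since $X$ is non-generic, $\Sigma\notin\cS_n^\gen$. Nor is $\Sigma$ a hyperplane, for then $\Theta_{\cM_X}(X)=1$ and $X$ would be a regular point by unit-regularity.

The flows $\cN_k$ and $\cN_k'+\cD_k(X_k-X)$ have disjoint supports, because they are the images of $\cM_X$ and $\cM_{X_k}$ under the same map. For $t<\min\{0,t_0\}$, their time-$t$ slices converge locally smoothly to $\sqrt{-t}\,\Sigma$ and $\sqrt{t_0-t}\,\Sigma'+\bx_0$. Crossings persist under perturbation, so \eqref{eq:no-cross} holds.

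By Proposition \ref{prop:two-centers}, $\Sigma$ is a rotation of $\hat\Sigma\times\RR$ with $\hat\Sigma\in\cS_{n-1}^*$, and $\lambda(\hat\Sigma)=\lambda(\Sigma)<\Lambda$. Now $(\dagger\dagger_{n,\Lambda})$ gives $\hat\Sigma\in\cS_{n-1}^\gen$. Hence $\Sigma\in\cS_n^\gen$, a contradiction.
\end{proof}

\appendix

\section{Standard facts about Brakke flows}\label{app:flows}

An integral varifold is \emph{cyclic} if its mod $2$ flat chain has no boundary, and an integral Brakke flow is cyclic if almost every time slice is. A Brakke flow is \emph{unit-regular} if it is smooth, with multiplicity one, in a space-time neighborhood of each point of density one. A level set flow is \emph{non-fattening} if its space-time track has Lebesgue measure zero. In that case no time slice has interior, since a ball in one slice would sweep out an open subset of the track.

\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*,itemsep=4pt]
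\item\label{A:compact} \emph{Compactness and local regularity} (\cite[\S7]{Ilm94}, \cite[Theorem 4.2]{Whi09}, \cite{Bra,Whi05}, \cite[Theorem 4.2]{SW}). Let $\cN_k$ be flows with uniformly bounded entropy, on time intervals exhausting $\RR$. A subsequence converges to a flow $\cN$, with $\cN_k(t)\rightharpoonup\cN(t)$ for every $t$. The convergence is locally smooth in any open region of space-time in which $\cN$ is smooth with multiplicity one.

\item\label{A:mono} \emph{Monotonicity} (\cite{Hui}, \cite[Lemmas 7 and 8]{Ilm95}, \cite{Whi97}). For a flow of finite entropy, $\Theta_\cM(X,r)$ is nondecreasing in $r$, and $\lambda(\cM(t))$ is nonincreasing in $t$. After the initial time, $\Theta_\cM\ge1$ on $\supp\cM$. If $\Theta_\cM(0,r)$ is constant for $0<r<R\le\infty$, then $\cM(t)=\sqrt{-t}\,V$ for $-R^2<t<0$, where $V$ is an integral varifold with $\bH=-\frac12\bx^\perp$. For a smooth closed flow, constancy on any interval of $r$ gives the same conclusion at the corresponding times.

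\item\label{A:avoid} \emph{Avoidance} (\cite{ES}, \cite[\S10]{Ilm94}). The level set flows of disjoint compact sets have disjoint closed space-time tracks. The support of any $\cM\in\fF(M)$ lies in the track of the level set flow of $M$.
\end{enumerate}

\section{Standard facts about shrinkers}\label{app:shrinkers}

Shrinkers, as defined here, are complete and have polynomial volume growth, so the results of \cite{CM12} apply to them.

\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=*,itemsep=4pt]
\item\label{B:frankel} \emph{Frankel property} (\cite[Corollary D.4]{CCMS-gen}, numbered C.4 in earlier versions). Any two shrinkers in $\RR^{n+1}$ intersect. In particular, every shrinker is connected.

\item\label{B:jacobi} \emph{Translations and dilations} (\cite[Theorem 5.2]{CM12}). On a shrinker with unit normal $\nu$, let $\cL:=\Delta-\frac12\bx\cdot\nabla$. For every constant vector $\bx_0$,
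\[
(\cL+|A|^2)(\bx_0\cdot\nu)=0,\qquad(\cL+|A|^2-\tfrac12)(\bx\cdot\nu)=0.
\]

\item\label{B:meanconvex} \emph{Mean convex shrinkers} (\cite[Theorem 0.17]{CM12}, extending \cite{Hui}). A shrinker whose mean curvature does not change sign is a hyperplane or belongs to $\cS_n^\gen$.

\item\label{B:entropy} \emph{Entropy of closed hypersurfaces} (\cite[Lemma 7.7 and Theorem 0.12]{CM12}). If a closed embedded hypersurface has entropy greater than $1$, then the supremum defining its entropy is attained. If $\Sigma$ is a closed shrinker other than the round sphere, then for each $m$ there are graphs over $\Sigma$, of arbitrarily small $C^m$ norm, with entropy less than $\lambda(\Sigma)$.
\end{enumerate}

\end{document}
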